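\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[a4paper,hcentering,vcentering]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{\textbf{Weakly asymptotic cylinders by the method of characteristics, with an application to celestial mechanics}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Scarcella proved that an invariant Lagrangian cylinder of a Hamiltonian system survives, as a weakly asymptotic cylinder, under a small perturbation whose force decays like $t^{-2}$. He applied this to the planar three-body problem perturbed by an escaping celestial body. His proof uses the Nash--Moser theorem.

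We give an elementary proof. We let the zero section flow backwards from a large time $T$. One estimate along characteristics shows that it remains a graph, with bounds independent of $T$, and the Arzel\`a--Ascoli theorem provides the cylinder. No homological equation, smoothing operator or tame estimate is needed, and fewer derivatives are required. We also derive the application. Two clauses of the original statements do not hold as printed; we give the corrected forms and prove that the corrections are necessary.
\end{abstract}

{\small\noindent\textbf{\textit{Keywords---}} Hamiltonian systems, Time-dependent perturbations, Invariant manifolds, Method of characteristics, Three-body problem.}

\tableofcontents

\section{Introduction}

A planetary system that has been visited by a comet keeps feeling its attraction, and this attraction fades slowly. In the model of Scarcella~\cite{Sca25}, three bodies move in a plane under their mutual gravitation and that of a fourth body, whose prescribed trajectory $c(t)$ escapes with positive asymptotic speed. The Hamiltonian is $H_0+H_c^t$, where $H_0$ describes the three-body problem and $H_c^t$ the interaction with $c(t)$. By results of Arnold~\cite{Arn63} and F\'ejoz~\cite{Fe02}, $H_0$ has invariant cylinders filled with quasiperiodic motions, the noncompact coordinate being the center of mass. The perturbing force has size $t^{-2}$. At this rate the momenta settle like $t^{-1}$, while the conjugate positions may drift like $\ln t$. Hence one expects orbits that approach the cylinder, but not necessarily a particular quasiperiodic motion on it.

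The existence of such orbits is deduced in~\cite{Sca25} from an abstract theorem, which carries the main difficulty. It concerns Hamiltonians
\[
H(q,p,t)=e+\bar\omega\cdot p+a(q,t)+b(q,t)\cdot p+O(|p|^2),\qquad \partial_qa=O(t^{-2}),\quad b=O(t^{-1}),
\]
and produces an invariant family of Lagrangian graphs $p=v(q,t)$ with $v=O(t^{-1})$. This family is called a weakly asymptotic cylinder. The purpose of the present paper is to give a short proof of that theorem (Theorem~\ref{ThmA}) and of its application (Theorem~\ref{ThmB}).

Faster decay had been treated before. Fortunati and Wiggins~\cite{FW14} and Canadell and de la Llave~\cite{CdlL15} considered exponentially decaying perturbations. Scarcella~\cite{Sca24} allowed $\partial_qa=O(t^{-l})$ and $b=O(t^{1-l})$ with $l>2$, using a fixed point argument. In these works the orbits converge to unperturbed quasiperiodic motions. Scarcella and Trujillo~\cite{ST1,ST2} have recently extended this theory to lower-dimensional tori.

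For $l=2$, the only proof we know is that of~\cite{Sca25}. The dynamics on the cylinder is now unknown, and the invariance equation contains a product of $\partial_qv$ with a function of $v$. In~\cite{Sca25} this is regarded as a loss of one derivative. The linearized equation is solved with tame H\"older estimates, smoothing operators are built on several scales of spaces, and Zehnder's version~\cite{Zeh75} of the Nash--Moser theorem is applied.

We keep that product in the transport operator instead. The invariance equation is then solved on short time intervals by the Hamiltonian flow itself, and only an a priori bound is missing. Along an orbit, each derivative of $v$ satisfies an ordinary differential equation that involves no derivative of higher order. If these derivatives are $O(t^{-1})$, every term on the right-hand side is $O(t^{-2})$, and one integration gives back $O(t^{-1})$. The smallness assumptions close this loop. The Lagrangian property is inherited from the zero section.

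The ingredients of this argument are classical. Pulling back a trial graph from a distant time is Hadamard's graph transform~\cite{Had01}, as developed for normally hyperbolic manifolds in~\cite{Fen71,HPS77} and, in the noncompact case, in~\cite{Eld12}. A priori estimates for the differentiated invariance equation go back to Sacker~\cite{Sac65} and Moser~\cite{Mos66}. Lagrangian manifolds with prescribed momentum at infinity are familiar in long-range scattering~\cite{DG97}. Our contribution is to observe that these ideas give the theorem of~\cite{Sca25} directly. We quote no result from these works. The proof of Theorem~\ref{ThmA} uses only basic facts on ordinary differential equations, the inverse function theorem and the Arzel\`a--Ascoli theorem.

Our statements depart from the printed ones in two clauses. The bound $|\Gamma|_{\rho,1}<1$ on the disturbing term needs a proviso when $\rho>2$ (Remark~\ref{RemGamma}). In the application, the set of initial conditions is open in a Lagrangian cylinder and not in the whole phase space (Remark~\ref{RemOpen}). In both cases we prove what the argument of~\cite{Sca25} yields, and we show that the literal clause is false.

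Section~\ref{SecResults} contains the statements and Section~\ref{SecSetting} sets up the invariance equation. The a priori estimate is proved in Section~\ref{SecEstimate}, and Theorem~\ref{ThmA} in Section~\ref{SecProofA}. Section~\ref{SecQP} introduces coordinates for the three-body problem, which are used in Section~\ref{SecProofB} to prove Theorem~\ref{ThmB}.

\section{Statement of the main results}\label{SecResults}

We fix $d=n+m$ and an open ball $B\subset\R^d$ with center $0$ and radius $r_B$. All constants may depend on $d$ and $r_B$. We put $J=[1,+\infty)$, $f^t=f(\cdot,t)$, and $\bar\omega=(\omega,0)\in\R^d$ for $\omega\in\R^n$. The H\"older norms $|\cdot|_{C^\sigma}$ are recalled in Appendix~\ref{AppHolder}.

The next two definitions come from~\cite{Sca25}. Let $X^t$, $X_0^t$ be vector fields on $\T^n\times\R^m\times B$, and let $\varphi_0$ be an embedding of $\T^n\times\R^m$ into this space. Suppose that
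\[
X_0^t\circ\varphi_0=\partial_q\varphi_0\,(\bar\omega+\gamma^t),\qquad
\lim_{t\to+\infty}\left(|X^t-X_0^t|_{C^\sigma}+|\gamma^t|_{C^\sigma}\right)=0
\]
for some time-dependent vector field $\gamma$.

\begin{definition}
A family of $C^\sigma$ embeddings $\varphi^t:\T^n\times\R^m\to\T^n\times\R^m\times B$, $t\in J$, is a $C^\sigma$-weakly asymptotic cylinder associated to $(X,X_0,\varphi_0)$, with disturbing term $\Gamma$, if
\begin{align}
\label{Inv}
&X^t\circ\varphi^t=\partial_q\varphi^t\,(\bar\omega+\Gamma^t)+\partial_t\varphi^t,\\
\label{Lim}
&\lim_{t\to+\infty}\left(|\varphi^t-\varphi_0|_{C^\sigma}+|\Gamma^t|_{C^\sigma}\right)=0.
\end{align}
It is called Lagrangian if the image of every $\varphi^t$ is Lagrangian.
\end{definition}

\begin{definition}
An orbit $g(t)$, $t\in J$, of $X$ is a weakly asymptotically quasiperiodic solution associated to $(X,X_0,\varphi_0)$ if $|g(t)-\varphi_0(q(t))|\to0$ for some solution of $\dot q=\bar\omega+\Gamma(q,t)$, where $|\Gamma^t|_{C^\sigma}\to0$ as $t\to+\infty$.
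\end{definition}

\subsection{The abstract theorem}

For $\sigma,l\ge0$, let $\mathcal S_{\sigma,l}$ be the space of functions $f$ of $(q,p,t)$, or of $(q,t)$, such that
\[
|f|_{\sigma,l}=\sup_{t\in J}t^l|f^t|_{C^\sigma}<\infty
\]
and whose derivatives in $(q,p)$ of order at most $[\sigma]$ are jointly continuous in all the variables. We consider real parameters
\begin{equation}
\label{Param}
1\le\rho\le\lambda-1\le s-2,
\end{equation}
numbers $\delta\ge0$, $\varepsilon>0$, $\Upsilon\ge1$, and a Hamiltonian on $\T^n\times\R^m\times B\times J$ satisfying
\begin{equation}
\label{Ham}
\begin{cases}
H(q,p,t)=e+\bar\omega\cdot p+a(q,t)+b(q,t)\cdot p+R(q,p,t),\qquad b=b_0+b_r,\\
\partial_qa\in\mathcal S_{s,2},\qquad b_0,b_r\in\mathcal S_{s+1,1},\qquad \partial_p^2H\in\mathcal S_{s+1,0},\\
|b_0|_{2,1}\le\delta,\qquad |\partial_qa|_{\lambda,2}\le\varepsilon,\qquad |b_r|_{\lambda+1,1}\le\varepsilon,\\
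|b_0|_{s+1,1}\le\Upsilon,\qquad |b_r|_{s+1,1}\le\Upsilon,\qquad |\partial_p^2H|_{s+1,0}\le\Upsilon.
\end{cases}
\end{equation}
Here $R$ is the second-order Taylor remainder of $H$ at $p=0$, written $m(q,p,t)\cdot p^2$ in~\cite{Sca25}. We set $h=e+(\bar\omega+b_0)\cdot p+R$ and $\varphi_0(q)=(q,0)$. The triple $(X_H,X_h,\varphi_0)$ is of the above type, with $\sigma=\rho$ and $\gamma=b_0$.

\begin{theoremx}\label{ThmA}
Assume~\eqref{Param},~\eqref{Ham} and $\delta\le1/(4ds)$. There are positive constants $\varepsilon_0$ and $C_0$, depending on $\rho$, $s$ and $\Upsilon$, with the following property. If $\varepsilon\le\varepsilon_0$, there exist $v,\Gamma\in\mathcal S_{\rho,1}$ such that $\varphi^t(q)=(q,v^t(q))$ is a Lagrangian $C^\rho$-weakly asymptotic cylinder associated to $(X_H,X_h,\varphi_0)$ with disturbing term $\Gamma$, and
\begin{equation}
\label{MainBound}
|v|_{\rho,1}+|\Gamma-b_0|_{\rho,1}\le C_0\varepsilon\le\frac12.
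\end{equation}
In particular $|v|_{\rho,1}<1$. Moreover $|\Gamma|_{\rho,1}<1$ whenever $|b_0|_{\rho,1}<1/2$, which is always the case if $\rho\le2$.
\end{theoremx}

The hypotheses of the abstract theorem in~\cite[Section~2.1]{Sca25} imply ours. They consist of~\eqref{Ham}, further bounds on $a$, and inequalities involving two auxiliary parameters $\alpha>1$ and $1<\beta<2$. Among these are $1\le\rho<(\lambda-\beta)/\beta^2$ and $s>\lambda+\alpha/(\beta-1)$, which give $\rho<\lambda-1<s-2$. As in~\cite{Sca25}, the threshold for $\delta$ does not depend on $\Upsilon$. For $\rho=1$ we can take $s=3$, while $s=8$ is used there.

\begin{remark}\label{RemGamma}
In~\cite{Sca25} the bound $|\Gamma|_{\rho,1}<1$ is asserted for every admissible $\rho$, for instance $\rho=3$. The computation in Section~6.3 of that paper bounds $|\Gamma|_{\rho,1}$ by $|b_0|_{\rho,1}$ plus a small quantity, as~\eqref{MainBound} does. For $\rho>2$ the term $|b_0|_{\rho,1}$ need not be small. Indeed, given $\delta>0$, take $a=0$, $b_r=0$, $R=0$ and
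\[
b_0(q,t)=\left(\delta\nu^{-2}t^{-1}\sin(\nu q_1),0,\dots,0\right),\qquad \nu\in2\pi\N,\quad \nu>0.
\]
Then~\eqref{Ham} holds for every $\varepsilon$ and a suitable $\Upsilon$. The first component of~\eqref{Inv} forces $\Gamma=b_0$, and $|b_0|_{\rho,1}\to\infty$ as $\nu\to\infty$.

If $\delta$ is also taken small with respect to $\Upsilon$, the standard interpolation inequality between $|b_0|_{2,1}$ and $|b_0|_{s+1,1}$ gives $|b_0|_{\rho,1}<1/2$. Theorem~\ref{ThmA} then yields $|\Gamma|_{\rho,1}<1$ for every $\rho$.
\end{remark}

\subsection{Planar three-body problem plus celestial body}

Let $x_i,y_i\in\R^2$, $i=0,1,2$, be the positions and momenta of three bodies with masses $m_i$, and put $M=m_0+m_1+m_2$. A body of mass $m_c$ follows a continuous path $c(t)$ with $\frac{d}{dt}|c(t)|\to v_c>0$. As in~\cite[Section~8.4]{Sca25}, the origin of time is chosen so that $\frac d{dt}|c(t)|\ge v_c/2$ on $J$. Thus
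\begin{equation}
\label{Growth}
|c(t)|\ge|c(1)|+\frac{v_c}2(t-1)\qquad\text{for } t\in J.
\end{equation}
For $0<\varepsilon\le1/2$, the phase space at time $t$ is given by $x_i\ne x_j$ for $i\neq j$ and $|x_i|<\varepsilon|c(t)|$. The Hamiltonian is $H=H_0+H_c$, where
\[
H_0=\sum_{i=0}^2\frac{|y_i|^2}{2m_i}-\sum_{i<j}\frac{m_im_j}{|x_i-x_j|},\qquad
H_c=-\sum_{i=0}^2\frac{m_im_c}{|x_i-c(t)|}.
\]
Let $\phi_0:\T^4\times\R^2\to\R^{12}$ be an invariant cylinder of $H_0$ formed by the translates of a smooth quasiperiodic Lagrangian torus of the problem reduced by translations (see Section~\ref{SecQP}).

\begin{theoremx}\label{ThmB}
There are constants $\Upsilon_\phi$ and $\varepsilon_1>0$, depending on $\phi_0$ and the masses, such that the following holds. If $\varepsilon\le\varepsilon_1$ and
\begin{equation}
\label{Comet}
|c(1)|>\frac{\max\{1,3\Upsilon_\phi\}}{\varepsilon},\qquad v_c>\frac{12}\varepsilon,
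\end{equation}
then there is a nonempty open subset $\mathcal W$ of a $C^1$ Lagrangian cylinder in $\R^{12}$ such that every orbit of $H$ starting in $\mathcal W$ at time $1$ is a weakly asymptotically quasiperiodic solution associated to $(X_H,X_{H_0},\phi_0)$.
\end{theoremx}

The statement in~\cite[Section~2.2]{Sca25} calls $\mathcal W$ an open subset of the phase space. The set constructed in Section~8.6 of that paper is six-dimensional, like ours, and Remark~\ref{RemOpen} shows that $\mathcal W$ must have measure zero in $\R^{12}$.

\section{Functional setting}\label{SecSetting}

Until the end of Section~\ref{SecProofA} we assume the hypotheses of Theorem~\ref{ThmA} and set
\[
k=[\rho]+1,\qquad\text{so that}\qquad 2\le k\le\lambda,\qquad k+1\le s.
\]
All estimates will concern derivatives of integer order. The letter $C$ denotes constants depending on $k$ and $\Upsilon$. Functions on $\T^n\times\R^m$ are viewed as functions on $\R^d$ that are periodic in the first $n$ variables. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $|\cdot|_\infty$ for the largest absolute value of an entry. The symbol $\partial^\alpha$ is a derivative in $q$.

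By Taylor's formula,
\[
R=\int_0^1(1-\tau)\,\partial_p^2H(q,\tau p,t)\,d\tau\cdot p^2,\qquad
\partial_pR=\int_0^1\partial_p^2H(q,\tau p,t)\,d\tau\;p .
\]
Together with $\partial_p^2R=\partial_p^2H$, this gives
\begin{equation}
\label{Rbound}
|\partial_q^\alpha\partial_p^\beta R|\le C|p|^{\max\{2-|\beta|,0\}}\qquad\text{for }|\alpha|+|\beta|\le k+2.
\end{equation}
Hence $X_H=(\partial_pH,-\partial_qH)$ and its derivatives in $(q,p)$ up to order $k+1$ are continuous and bounded on $\R^d\times B\times J$.

\begin{lemma}\label{LemR}
Let $w:\R^d\to B$ be of class $C^k$, and let $q$ be a point at which $N=\max_{|\alpha|\le k}|\partial^\alpha w(q)|_\infty\le1$. Then at this point, for $|\alpha|\le k$ and $t\in J$,
\[
\big|\partial^\alpha[\partial_pR(q,w(q),t)]\big|_\infty\le CN,\qquad
\big|\partial^\alpha[\partial_qR(q,w(q),t)]\big|_\infty\le CN^2.
\]
\end{lemma}

\begin{proof}
By the chain rule, $\partial^\alpha[F(q,w(q),t)]$ is a sum of terms, each of which is a derivative $\partial_q^{\alpha'}\partial_p^\beta F$ with $|\alpha'|+|\beta|\le k$, multiplied by $|\beta|$ derivatives of $w$ of order at most $k$. By~\eqref{Rbound}, such a term is at most $CN^{\max\{1,|\beta|\}}$ for $F=\partial_pR$, and at most $CN^{\max\{2,|\beta|\}}$ for $F=\partial_qR$.
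\end{proof}

For a family of graphs $\varphi^t(q)=(q,w^t(q))$, the two components of~\eqref{Inv} read
\begin{align}
\label{Gamma}
&\Gamma=b+\partial_pR(q,w,t),\\
\label{PDE}
&\partial_tw+\partial_qw\,\partial_pH(q,w,t)+\partial_qH(q,w,t)=0.
\end{align}
The first defines $\Gamma$, so only the second has to be solved.

We call $w:\T^n\times\R^m\times[t_0,T]\to B$ a \emph{regular solution} if it satisfies~\eqref{PDE} and its derivatives in $q$ up to order $k+1$ are jointly continuous in $(q,t)$. In that case~\eqref{PDE} shows that $\partial_tw$ has continuous derivatives in $q$ up to order $k$. Therefore $\partial^\alpha w$ is of class $C^1$ in $(q,t)$ for $|\alpha|\le k$, and~\eqref{PDE} may be differentiated $k$ times in $q$.

\section{A priori estimate}\label{SecEstimate}

\begin{lemma}\label{LemMain}
There is $A\ge1$, depending on $k$ and $\Upsilon$, with the following property. If $\varepsilon\le1/(4ds)$ and $4A^2\varepsilon<1$, then every regular solution $w$ on $[t_0,T]\subset J$ with $w^T=0$ satisfies
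\begin{equation}
\label{Apriori}
|w^t|_{C^k}\le\frac{2A\varepsilon}t\qquad\text{for }t_0\le t\le T.
\end{equation}
\end{lemma}

\begin{proof}
Define $\Gamma$ by~\eqref{Gamma}, and put
\[
\mathcal L=\partial_t+(\bar\omega+\Gamma)\cdot\partial_q,\qquad
N_j(q,t)=\max_{|\alpha|=j}|\partial^\alpha w(q,t)|_\infty,\qquad N=\max_{0\le j\le k}N_j.
\]
Equation~\eqref{PDE} says that $-\mathcal Lw=\partial_qa+(\partial_qb)^\top w+\partial_qR(q,w,t)$. Applying $\partial^\alpha$ with $|\alpha|=j\le k$, we get
\[
-\mathcal L\,\partial^\alpha w=\partial^\alpha\partial_qa+\partial^\alpha\big[(\partial_qb)^\top w\big]
+\sum_{0\ne\beta\le\alpha}\binom\alpha\beta(\partial_q\partial^{\alpha-\beta}w)\,\partial^\beta\Gamma
+\partial^\alpha\big[\partial_qR(q,w,t)\big].
\]
Substitute~\eqref{Gamma} and expand the second term by the Leibniz rule. At a point where $N\le1$, the resulting terms are of four kinds.
\begin{enumerate}
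\item The term $\partial^\alpha\partial_qa$ is at most $\varepsilon t^{-2}$.
\item The terms with a first derivative of $b$ are $(\partial_qb)^\top\partial^\alpha w$ and those with $|\beta|=1$, whose binomial coefficients add up to $j$. Their total is at most
\[
(j+1)\,d\,\frac{\delta+\varepsilon}t\,N_j\le\frac{k+1}{2s}\,\frac{N_j}t\le\frac{N_j}{2t}.
\]
\item In the other terms containing $b$, a derivative of $b$ of order at most $k+1$ multiplies a derivative of $w$ of order less than $j$. Their total is at most $Ct^{-1}\sum_{i<j}N_i$.
\item The terms containing $R$ are at most $CN^2$, by Lemma~\ref{LemR}.
\end{enumerate}
Thus, wherever $N\le1$,
\begin{equation}
\label{Pointwise}
|\mathcal L\,\partial^\alpha w|_\infty\le\frac\varepsilon{t^2}+\frac{N_j}{2t}+\frac Ct\sum_{i<j}N_i+CN^2.
\end{equation}

Let $q(\cdot)$ be a solution of $\dot q=\bar\omega+\Gamma(q,t)$. It is defined on all of $[t_0,T]$ because $\Gamma$ is bounded, and $\mathcal L$ is the time derivative along it. The functions
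\[
U_j(t)=\max_{t\le\tau\le T}\tau N_j(q(\tau),\tau),\qquad U(t)=\max_{0\le j\le k}U_j(t)
\]
are continuous and vanish at $T$. Fix $t$ with $U(t)\le1$. At $(q(\tau),\tau)$, for $t\le\tau\le T$, the right-hand side of~\eqref{Pointwise} is at most $\tau^{-2}$ times
\[
\varepsilon+\frac12U_j(t)+C\sum_{i<j}U_i(t)+CU(t)^2.
\]
Integrate from any $t'\in[t,T]$ to $T$, where $\partial^\alpha w$ vanishes. Since $t'\int_{t'}^T\tau^{-2}\,d\tau\le1$, the same quantity bounds $U_j(t)$. Hence
\[
\frac12U_j(t)\le\varepsilon+C\sum_{i<j}U_i(t)+CU(t)^2\qquad\text{for }0\le j\le k.
\]
Induction on $j$ gives a constant $A\ge1$, depending on $k$ and $\Upsilon$, such that
\[
U(t)\le1\quad\Longrightarrow\quad U(t)\le A\left(\varepsilon+U(t)^2\right).
\]
If $4A^2\varepsilon<1$, then $2A\varepsilon<1$ and $A(\varepsilon+(2A\varepsilon)^2)<2A\varepsilon$. So $U$ never takes the value $2A\varepsilon$. As $U$ is continuous and $U(T)=0$, we have $U<2A\varepsilon$ on $[t_0,T]$. Every point $(q,t)$ lies on one of the curves considered, and~\eqref{Apriori} follows.
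\end{proof}

\section{Proof of Theorem~\ref{ThmA}}\label{SecProofA}

\subsection{Outline of the proof}

We solve~\eqref{PDE} on $[1,T]$ with $w^T=0$ by following the Hamiltonian flow backwards in steps of fixed length. Lemma~\ref{LemMain} allows each step to be followed by another. We then let $T\to+\infty$. We choose $\varepsilon_0$ so that
\begin{equation}
\label{Eps}
\varepsilon_0\le\frac1{4ds},\qquad 4A^2\varepsilon_0<1,\qquad 2dA\varepsilon_0\le\min\left\{1,\frac{r_B}2\right\},
\end{equation}
and assume $\varepsilon\le\varepsilon_0$.

\subsection{Solutions on a finite time interval}

\begin{lemma}\label{LemFinite}
For every $T>1$ there is a regular solution $w_T$ on $[1,T]$ that vanishes at $t=T$ and whose graph is Lagrangian at every time.
\end{lemma}

\begin{proof}
Let $L$ bound $|X_H|$ and $\|DX_H\|$, where $D$ is the differential in $(q,p)$. Fix $\kappa>0$ with $L\kappa<r_B/2$ and $e^{L\kappa}-1\le1/4$.

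Suppose that a solution $w$ with the required properties has been constructed on $[t_0,T]$, where $t_0>1$. Initially $t_0=T$ and $w^T=0$. By Lemma~\ref{LemMain} and~\eqref{Eps},
\[
|w^{t_0}|\le r_B/2,\qquad\|\partial_qw^{t_0}\|\le1.
\]
Let $\psi^t_{t_0}$ be the flow of $X_H$ from time $t_0$ to time $t$. For $\max\{1,t_0-\kappa\}\le t\le t_0$ and $x\in\R^d$, set
\[
(Q^t(x),P^t(x))=\psi^t_{t_0}(x,w^{t_0}(x)).
\]
These orbits stay in $\R^d\times B$ because $L\kappa<r_B/2$. Along them, Gronwall's inequality gives $\|D\psi^t_{t_0}-\mathrm{Id}\|\le e^{L\kappa}-1\le1/4$, and so $\|\partial_xQ^t-\mathrm{Id}\|\le1/2$. Therefore $Q^t$ is a diffeomorphism of $\R^d$, and we extend $w$ by
\[
w^t=P^t\circ(Q^t)^{-1}.
\]
By smooth dependence on initial data and the inverse function theorem, this extension is $C^1$ in $(q,t)$ and has jointly continuous derivatives in $q$ up to order $k+1$. Differentiating $P^t(x)=w(Q^t(x),t)$ in $t$ gives~\eqref{PDE}. In particular, the two one-sided time derivatives at $t_0$ agree. Finally, the graph of $w^t$ is the image of that of $w^{t_0}$ under a symplectic map that commutes with the periods. So $w^t$ is periodic and its graph is Lagrangian.

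Since $\kappa$ does not depend on $t_0$, we reach $t=1$ after finitely many steps.
\end{proof}

\subsection{Existence of a Lagrangian weakly asymptotic cylinder}

By Lemmas~\ref{LemMain} and~\ref{LemR}, for $1\le t\le T$,
\begin{equation}
\label{Uniform}
|w_T^t|_{C^k}+\big|\partial_pR(\cdot,w_T^t(\cdot),t)\big|_{C^k}\le\frac{C\varepsilon}t,\qquad |w_T^t|\le\frac{r_B}2.
\end{equation}
For $|\alpha|\le k-1$, equation~\eqref{PDE} expresses $\partial_t\partial^\alpha w_T$ through derivatives of $w_T$ of order at most $k$. Hence the functions $\partial^\alpha w_T$, $|\alpha|\le k-1$, are bounded and Lipschitz in $(q,t)$, uniformly in $T$. By the Arzel\`a--Ascoli theorem, along some sequence $T\to+\infty$ they converge locally uniformly on $\R^d\times J$ to the derivatives $\partial^\alpha v$ of a function $v:\T^n\times\R^m\times J\to B$.

Since $k-1\ge1$, we can pass to the limit in~\eqref{PDE} integrated in time. The limiting integrand is continuous, so $v$ is $C^1$ in $(q,t)$ and solves~\eqref{PDE}. With $\Gamma=b+\partial_pR(q,v,t)$, the family $\varphi^t(q)=(q,v^t(q))$ therefore satisfies~\eqref{Inv}. The matrices $\partial_qw_T$ are symmetric, because the graphs of $w_T^t$ are Lagrangian. Hence $\partial_qv$ is symmetric and $\varphi^t$ is Lagrangian.

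The derivatives of $v$ and $\Gamma$ in $q$ up to order $k-1=[\rho]$ are jointly continuous. Applying Proposition~\ref{PropHolder} to the two families in~\eqref{Uniform}, and to $b_r$, we find
\[
|v|_{\rho,1}+|\Gamma-b_0|_{\rho,1}\le|v|_{\rho,1}+|\partial_pR(q,v,t)|_{\rho,1}+|b_r|_{\rho,1}\le C_0\varepsilon.
\]
Thus $v,\Gamma\in\mathcal S_{\rho,1}$, which implies~\eqref{Lim}. Decreasing $\varepsilon_0$ so that $C_0\varepsilon_0\le1/2$ gives~\eqref{MainBound}. If $\rho\le2$, the same proposition gives $|b_0|_{\rho,1}\le3d\delta\le1/4$, since $s\ge3$. This proves Theorem~\ref{ThmA}.\qed

\begin{remark}
The link with normal hyperbolicity appears in the variables $\ln t$ and $tp$. There, the fibers are expanded at a rate close to $1$, while the rates along the cylinder are $O(\delta+\varepsilon)$. The inequality $(k+1)d(\delta+\varepsilon)\le1/2$ used in Lemma~\ref{LemMain} plays the role of the usual gap condition. Logarithmic changes of time of this kind are used for stable manifolds in~\cite{DS26}.
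\end{remark}

\section{Quasiperiodic motions in the planar three-body problem}\label{SecQP}

We use the coordinates of~\cite[Sections~8.2--8.3]{Sca25}. Put
\[
\xi=\frac1M\sum_{i=0}^2m_ix_i,\qquad X_1=x_0-x_1,\qquad X_2=x_0-x_2,
\]
and let $\eta=y_0+y_1+y_2$, $Y_1$, $Y_2$ be the conjugate momenta. This linear symplectic change of variables separates the center of mass:
\[
H_0=\frac{|\eta|^2}{2M}+K(X_1,X_2,Y_1,Y_2).
\]
F\'ejoz~\cite{Fe02} proved that, for any masses, $K$ has collision-free smooth Lagrangian invariant tori $\mathcal T\cong\T^4$ on which the flow is $\dot\theta=\omega$. The cylinder $\phi_0(\theta,\xi)$ of Theorem~\ref{ThmB} is $\mathcal T\times\{\xi\in\R^2,\ \eta=0\}$ for one such torus. As $\phi_0$ is part of the data, F\'ejoz's theorem only serves to provide examples.

Weinstein's theorem~\cite[Section~3.4]{MS17} states that a smooth Lagrangian embedding of a compact manifold extends to a smooth symplectic embedding of a neighborhood of the zero section of its cotangent bundle. Applied to $\mathcal T$, it gives symplectic coordinates $(\theta,r)$ in which $\mathcal T=\{r=0\}$. Set $q=(\theta,\xi)$ and $p=(r,\eta)$. For a small ball $B\subset\R^6$ we obtain a smooth symplectic embedding
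\[
\phi:\T^4\times\R^2\times B\to\R^{12},\qquad\phi(q,p)=(x,y),\qquad\phi(q,0)=\phi_0(q).
\]
We take $B$ so small that $\phi$ extends smoothly to a neighborhood of $\T^4\times\R^2\times\overline B$ and avoids collisions there. (If vanishing momenta are excluded from the phase space, as in~\cite{Sca25}, then $\phi_0$ avoids them, and so does $\phi$ for small $B$.)

The map $\phi$ is affine in $\xi$ with constant linear part, and $H_0\circ\phi$ is independent of $\xi$. Hence all their derivatives of positive order are bounded. Since $\dot\theta=\omega$ and $\dot r=0$ on $\mathcal T$,
\begin{equation}
\label{NormalForm}
H_0\circ\phi=e+\bar\omega\cdot p+O(|p|^2)
\end{equation}
for a constant $e$. Let $\Upsilon_\phi$ be the supremum of $\max\{|X_1|,|X_2|\}$ on the image of $\phi$. From $x_i-\xi=\sum_j\frac{m_j}M(x_i-x_j)$ we get, on this image,
\begin{equation}
\label{Positions}
|x_i-\xi|\le|X_1|+|X_2|\le2\Upsilon_\phi.
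\end{equation}

\section{Proof of Theorem~\ref{ThmB}}\label{SecProofB}

As in~\cite{Sca25}, we extend the perturbation to the whole cylinder, apply the abstract theorem, and check that the orbits do not see the modification. The extension is simplest if one smooths the Newtonian potential itself. In this section, $C$ depends on $\phi$ and the masses.

\subsection{Smooth extension of the perturbing function}

Fix $V\in C^\infty(\R^2)$ with $V(z)=1/|z|$ for $|z|\ge1/2$. All its derivatives are bounded. Define
\[
\hat H_c(x,t)=-\sum_{i=0}^2\frac{m_im_c}{|c(t)|}\,V\left(\frac{x_i-c(t)}{|c(t)|}\right).
\]
Then $\hat H_c=H_c$ whenever all $|x_i|\le|c(t)|/2$, and in particular on the phase space. By~\eqref{Growth} and~\eqref{Comet}, $|c(t)|\ge t/\varepsilon\ge1$. So the derivatives of $\hat H_c$ in $x$ of order $j$, $1\le j\le6$, are at most $C|c(t)|^{-1-j}\le C\varepsilon^2t^{-2}$. By the chain rule, the derivatives of orders $1$ to $6$ of $F(q,p,t)=\hat H_c(\phi(q,p),t)$ in $(q,p)$ are also at most $C\varepsilon^2t^{-2}$. They are jointly continuous.

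In view of~\eqref{NormalForm}, $\hat H=H_0\circ\phi+F$ has the form~\eqref{Ham} with
\[
a=F(q,0,t),\quad b_0=0,\quad b_r=\partial_pF(q,0,t),\quad \delta=0,\quad(\rho,\lambda,s)=(1,2,3),
\]
provided that $C\varepsilon^2\le\varepsilon$. Here $\Upsilon$ depends only on $\phi$ and the masses. For $\varepsilon$ below some $\varepsilon_1\le1/2$, Theorem~\ref{ThmA} therefore gives a Lagrangian cylinder $\varphi^t(q)=(q,v^t(q))$ for $\hat H$, with $|v|_{1,1}+|\Gamma|_{1,1}\le1/2$.

\subsection{Existence of weakly asymptotically quasiperiodic solutions}

Let
\[
\mathcal W=\phi\circ\varphi^1\left(\T^4\times\left\{|\xi|<\varepsilon|c(1)|/6\right\}\right).
\]
This is a nonempty open subset of the $C^1$ Lagrangian cylinder $\phi\circ\varphi^1(\T^4\times\R^2)$. Let $q(t)=(\theta(t),\xi(t))$ solve $\dot q=\bar\omega+\Gamma(q,t)$ with $|\xi(1)|<\varepsilon|c(1)|/6$. By~\eqref{Inv}, and because $\phi$ is symplectic, $g(t)=\phi\circ\varphi^t(q(t))$ is an orbit of $H_0+\hat H_c$. Every point of $\mathcal W$ is the initial point of such an orbit.

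The $\xi$-component of $\bar\omega$ is zero, so $|\dot\xi|\le1/t\le1$. By~\eqref{Positions},~\eqref{Comet} and~\eqref{Growth}, the positions along $g$ satisfy
\[
|x_i(t)|\le|\xi(1)|+(t-1)+2\Upsilon_\phi<\frac56\,\varepsilon|c(1)|+(t-1)<\varepsilon|c(t)|.
\]
Thus $g$ stays in the phase space, where $\hat H_c=H_c$, and it is an orbit of $H$. Finally,
\[
|g(t)-\phi_0(q(t))|=\big|\phi(q(t),v^t(q(t)))-\phi(q(t),0)\big|\le\frac Ct .
\]
This proves Theorem~\ref{ThmB}.\qed

\begin{remark}\label{RemOpen}
Let $E$ be the set of initial points at time $1$ whose orbits stay in the phase space and approach the cylinder $\phi_0$. We show that $E$ has Lebesgue measure zero, so it contains no nonempty open subset of $\R^{12}$.

Along these orbits $\eta\to0$ and $|\dot\eta|\le4Mm_c|c(t)|^{-2}$. Hence $|\eta|\le C/t$ and $|\xi|\le|c(1)|+C\ln t$. For $j\in\N$, let $E_j\subset E$ be the set of points for which $(X_1,X_2,Y_1,Y_2)$ is within distance $1$ of $\mathcal T$ at all times $t\ge j$. Then $E=\bigcup_jE_j$. The flow preserves volume, and for large $t$ it maps $E_j$ into a set of volume $O(t^{-2}\ln^2t)$. So every $E_j$ is a null set.
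\end{remark}

\appendix
\section{H\"older classes of functions}\label{AppHolder}

We use the norms of~\cite{Sca25}. For an integer $j\ge0$ and $0<\mu<1$,
\[
|f|_{C^j}=\max_{|\alpha|\le j}\sup_x|\partial^\alpha f(x)|,\qquad
|f|_{C^{j+\mu}}=|f|_{C^j}+\max_{|\alpha|=j}\sup_{x\ne y}\frac{|\partial^\alpha f(x)-\partial^\alpha f(y)|}{|x-y|^\mu}.
\]
For vectors and matrices one takes the maximum over the entries. In particular, $|f|_{C^j}\le|f|_{C^\sigma}$ for every integer $j\le\sigma$.

\begin{proposition}\label{PropHolder}
Let $k\ge1$ be an integer. Suppose that $|f_i|_{C^k}\le K_0$ on $\R^d$, and that $f_i\to f$ locally uniformly together with the derivatives up to order $k-1$. Then $|f|_{C^\sigma}\le3dK_0$ for $k-1\le\sigma<k$.
\end{proposition}

\begin{proof}
Clearly $|f|_{C^{k-1}}\le K_0$. For $|\alpha|=k-1$ and $0<\mu<1$, the mean value theorem applied to $\partial^\alpha f_i$ gives, in the limit,
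\[
|\partial^\alpha f(x)-\partial^\alpha f(y)|\le K_0\min\{2,d|x-y|\}\le2dK_0|x-y|^\mu.\qedhere
\]
\end{proof}

\end{document}
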